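\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\title[Frobenius groups with noncyclic kernel]
{Exponent of a finite group admitting a Frobenius group of automorphisms with noncyclic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let a Frobenius group $FH$ with kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent $e$. Problem 18.67 of the Kourovka Notebook asks whether the exponent of $G$ is bounded in terms of $e$ and $|F|$. Two results are obtained.

\noindent 1. The answer is negative. It is negative for every complement $H$ of odd order, even when $C_G(H)$ is elementary abelian.

\noindent 2. Suppose that $F$ is abelian or $e$ is squarefree. Then the answer is positive provided that the Sylow $r$-subgroups of $F$ are cyclic for the primes $r\leq(2e^e)^{|H|}$.
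\end{abstract}
\maketitle

\section{Introduction}

For a group $A$ acting on a group $G$ by automorphisms, let $C_G(A)$ be the subgroup of fixed points. The symbol $FH$ will always stand for a finite Frobenius group with kernel $F$ and complement $H$. Our starting point is a theorem of Khukhro, Makarenko and Shumyatsky \cite[Theorem 3.4]{kms}.

\begin{theorem}\label{kms} Let $FH$ act on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent dividing $e$. If $F$ is cyclic, then the exponent of $G$ is $(e,|FH|)$-bounded.
\end{theorem}

Here and below a quantity is called $(a,b,\dots)$-bounded if it has an upper bound that depends on $a,b,\dots$ alone.

Problem 18.67 of the Kourovka Notebook \cite{kour} asks whether Theorem \ref{kms} holds for an arbitrary kernel. The proof in \cite{kms} uses the fact that a Lie algebra with a fixed-point-free automorphism of finite order is soluble, and this fails for noncyclic groups of automorphisms. Shumyatsky \cite{twelve} obtained a positive answer for coprime actions of the Frobenius group of order $12$. We show that in general the answer is negative.

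\begin{theorem}\label{neg} Let $H$ be a Frobenius complement of odd order and $p$ a prime divisor of $|H|$. There is a Frobenius group $FH$, whose kernel is an elementary abelian $2$-group, that acts faithfully on finite $p$-groups $G$ of arbitrarily large exponent in such a way that $C_G(F)=1$ and $C_G(H)$ is elementary abelian.
\end{theorem}

For $|H|=3$ the group $FH$ can be taken of order $12$, so coprimeness cannot be dropped from the result of \cite{twelve}. We also give an example in which $G$ is a $2$-group, $|F|=9$ and $|H|=4$.

Our second theorem shows that, in two broad situations, only small prime divisors of $|F|$ can cause such a failure.

\begin{theorem}\label{pos} Let $FH$ act on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent dividing $e$. Suppose that for every prime $r\leq(2e^e)^{|H|}$ the Sylow $r$-subgroup of $F$ is abelian and all its subgroups are $H$-invariant. If $F$ is abelian, or if $e$ is squarefree, then the exponent of $G$ is $(e,|FH|)$-bounded.
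\end{theorem}

Cyclic Sylow subgroups satisfy the stated condition, so Theorem \ref{pos} extends Theorem \ref{kms}. No coprimeness is assumed. The kernel is automatically abelian when $|H|$ is even, and all the conditions on $F$ are automatic when $|H|=2$ (this last case can also be derived from Theorem \ref{kms} and \cite{ks}). Thus, for complements of prime order $q$, Theorem \ref{kms} extends to all kernels if and only if $q=2$.

The proof of Theorem \ref{pos} follows the approach of Rodrigues and Shumyatsky \cite{rs}. They bound the exponent by showing that the homogeneous eigenvectors in an associated Lie algebra are ad-nilpotent, each of them being controlled by a subgroup of bounded order. In our situation this accounts for the eigenvectors whose weights involve only small primes. The remaining ones are treated by separating an eigenvector from its $H$-conjugates. The groups of Theorem \ref{neg} are built around an eigenvector for which this separation is impossible. Our results do not decide Mazurov's question \cite[Problem 17.72(b)]{kour}, which concerns cyclic kernels and asks for a bound independent of $|F|$.

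Section 2 contains preliminary lemmas, and Section 3 describes the Lie-theoretic tools. Theorems \ref{neg} and \ref{pos} are proved in Sections 4 and 5, respectively.

\section{Preliminaries}

We begin with three facts from \cite[Theorem 2.3, Lemmas 2.4 and 2.6]{kms}.

\begin{lemma}\label{facts} Let $FH$ act on a finite group $G$ so that $C_G(F)=1$.
\begin{enumerate}
\item For each prime $p$ there is an $FH$-invariant Sylow $p$-subgroup of $G$.
\item If $N$ is an $FH$-invariant normal subgroup of $G$, then $C_{G/N}(H)=C_G(H)N/N$.
\item $G$ is generated by the subgroups $C_G(H)^f$, where $f\in F$.
\end{enumerate}
\end{lemma}

The next lemma will allow us to use identities that hold only over the prime field.

\begin{lemma}\label{carry} Let $p$ be a prime, let $a,d\geq1$ and put $e=p^a$. Suppose that $j_1,\dots,j_e\in\{0,\dots,d-1\}$ satisfy
$$p^{j_1}+\dots+p^{j_e}\equiv e\pmod{p^d-1}.$$
Then there are positive integers $m_1,\dots,m_e$ with sum $p^e$ such that $m_s\equiv p^{e-a+j_s}\pmod{p^d-1}$ for all $s$. If $e=p$, then $j_1=\dots=j_e=0$.
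\end{lemma}
\begin{proof} Read the exponents modulo $d$. As long as the sum contains $p$ equal terms $p^j$, merge them into one term $p^{j+1}$. This preserves the congruence, and the process stops after fewer than $e$ steps. What remains is the base $p$ expansion of an integer between $1$ and $p^d-1$ that is congruent to $p^a$. It therefore consists of a single term, whose exponent is congruent to $a$ modulo $d$.

Let $t_s$ be the number of mergers through which the $s$th term has passed. Then $t_s<e$, $\ j_s+t_s\equiv a\pmod d$ and $\sum_sp^{-t_s}=1$. Hence the numbers $m_s=p^{e-t_s}$ are as required. If $e=p$, there is exactly one merger, so $t_s=1$ and $j_s=0$ for all $s$.
\end{proof}

For cyclic kernels, relations among the $H$-conjugates of a weight were excluded in \cite[Section 4]{kms} by considering sums of roots of unity; see also \cite{ms}. We need a version of that idea for arbitrary modules.

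\begin{lemma}\label{convex} Let a finite group $H$ act on a finite additive abelian group $V$ so that no nontrivial element of $H$ has a nonzero fixed point. Let $h_1,\dots,h_e\in H$, and let $m_1,\dots,m_e$ be positive integers with sum $m$. Suppose that $v\in V$ satisfies
$$m_1vh_1+\dots+m_evh_e=mv$$
and that the order of $v$ is divisible by a prime $r>(2m)^{|H|}$. Then $h_1=\dots=h_e=1$.
\end{lemma}
\begin{proof} Passing to a multiple of $v$, we may assume that $v$ has order $r$. Suppose that $K=\langle h_1,\dots,h_e\rangle\neq1$. Put
$$\theta=\sum_sm_s(1-h_s),\qquad z=\sum_{g\in K}g,\qquad \Lambda=\mathbb ZK/\mathbb Zz.$$
The module $\Lambda\otimes\mathbb R$ is isomorphic to the orthogonal complement of $z$ in the Euclidean space $\mathbb RK$. If a vector $w$ of this complement satisfies $w\theta=0$, then $w$ is a convex combination, with positive coefficients, of the vectors $wh_s$. These have the same length as $w$, so $wh_s=w$ for all $s$, whence $w=0$.

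Thus $\theta$ has nonzero determinant on the lattice $\Lambda$. Its eigenvalues have modulus at most $2m$, so this determinant is less than $r$ in absolute value. It follows that $\theta$ acts bijectively on $\Lambda/r\Lambda$, and hence on every quotient module of $\Lambda/r\Lambda$. The element $vz$ is fixed by $K$ and so is zero. Therefore the submodule generated by $v$ is such a quotient, which contradicts $v\theta=0$.
\end{proof}

\section{Lie-theoretic tools}

The following statement combines Zelmanov's nilpotency theorem \cite{zelm,zelmanov} with the theorem of Bahturin and Zaicev on identities of fixed-point subalgebras \cite{bz}. For the quantitative forms see \cite{ks} and \cite[Theorem 3.1 and Corollary 3.3]{rs}.

\begin{theorem}\label{zel} Let $M$ be a Lie algebra over a finite field $k$, generated by $m$ elements all commutators in which are ad-nilpotent of index at most $n$. Let a finite abelian group $A$ of order prime to $|k|$ act on $M$ so that $C_M(A)$ satisfies a nontrivial polynomial identity $f\equiv0$. Then $M$ is nilpotent of $(f,m,n,|A|,|k|)$-bounded class.
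\end{theorem}

For the rest of the section $G$ is a finite $p$-group. Let $\Delta$ be the augmentation ideal of $\mathbb F_pG$. The subgroups $D_i=G\cap(1+\Delta^i)$ form the Jennings--Lazard--Zassenhaus series of $G$. Put
$$U=\bigoplus_{i\geq0}\Delta^i/\Delta^{i+1},\qquad L_i=D_i/D_{i+1},\qquad L=\bigoplus_{i\geq1}L_i.$$
The maps $gD_{i+1}\mapsto(g-1)+\Delta^{i+1}$ identify $L$ with a restricted Lie subalgebra of the associative algebra $U$, that is, with a Lie subalgebra closed under taking $p$th powers (see \cite[Chapters 11 and 12]{ddms}). Powers and products of elements of $L$ will be computed in $U$. If $g\in D_i$ has order dividing a power $e$ of $p$, then $(g-1)^e=0$, so the image $y$ of $g$ in $L_i$ satisfies $y^e=0$.

Let $L_p(G)$ be the Lie subalgebra generated by $L_1$. The next lemma goes back to Lazard; see \cite[Lemma 3.2]{kms}.

\begin{lemma}\label{powerful} If $G$ is $m$-generated and $L_p(G)$ is nilpotent of class $c$, then $G$ has a powerful characteristic subgroup of $(c,m,p)$-bounded index.
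\end{lemma}

The only property of powerful $p$-groups that we need is this: such a group has exponent dividing $e$ whenever it is generated by elements of order dividing $e$ \cite[Chapter 2]{ddms}.

Now let an abelian $p'$-group $A$ act on $G$. Let $k=\mathbb F_p(\omega)$, where $\omega$ is a primitive $|A|$th root of unity. Then $|k|=p^d$ with $d\leq|A|$. For a subspace $S$ of $U$ put $\overline S=S\otimes k$. By a \emph{homogeneous eigenvector of weight} $\chi$ we mean an element $x$ of some $\overline L_i$ such that $x^a=\chi(a)x$ for all $a\in A$. The weights form the group $\widehat A=\mathrm{Hom}(A,k^*)$, which will be written additively.

The two statements below isolate the argument used in the proof of \cite[Theorem 1.2]{rs}.

\begin{lemma}\label{small} Let $B\leq A$ and suppose that $C_G(B)$ has exponent $e_0$. There is an $(e_0,|A|)$-bounded number $n$ such that $x^n=0$ whenever $x\in\overline L_i$ is fixed by $B$.
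\end{lemma}
\begin{proof} Write $x=\sum_{j<d}\omega^jy_j$ with $y_j\in C_{L_i}(B)$. Since the action is coprime, $y_j$ is the image of some $g_j\in C_{D_i}(B)$. By the solution of the restricted Burnside problem \cite{zelm}, the subgroup $X=\langle g_0,\dots,g_{d-1}\rangle$ has $(e_0,|A|)$-bounded order. The $|X|$th power of the augmentation ideal of $\mathbb F_pX$ is zero. Hence every product of $|X|$ factors taken from the $y_j$ is zero in $U$, and so $x^{|X|}=0$.
\end{proof}

\begin{proposition}\label{engine} Suppose that $G$ is $m$-generated, $C_G(A)$ has exponent $e_0$, and $x^n=0$ for every homogeneous eigenvector $x$. Then $G$ has a powerful characteristic subgroup of $(e_0,m,n,p,|A|)$-bounded index.
\end{proposition}
\begin{proof} The space $\overline L_1$ has a basis consisting of at most $m$ eigenvectors, and they generate $M=\overline{L_p(G)}$. Every commutator in these generators is a homogeneous eigenvector, so it is ad-nilpotent of index at most $2n$.

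By coprimeness, $C_L(A)$ is the Lie algebra associated with the series $C_G(A)\cap D_i$ of the group $C_G(A)$. It therefore satisfies a nontrivial multilinear identity depending only on $p$ and $e_0$ (see \cite{wz} or \cite[Section 3]{rs}). The same identity holds in $C_M(A)$. Theorem \ref{zel} bounds the nilpotency class of $M$, and Lemma \ref{powerful} applies.
\end{proof}

\section{Proof of Theorem \ref{neg}}

We first deal with complements of prime order. The action of the group of order $12$ on the three-dimensional simple Lie algebra was used in \cite{kms} to show that the nilpotency class cannot be bounded for noncyclic kernels. Here we use orthogonal groups in characteristic $|H|$, where the centralizer of $H$ becomes unipotent.

Fix an odd prime $p$ and an integer $l\geq1$, and let $R=\mathbb F_p[t]/(t^{p^l+1})$. Put
$$P=\{g\in GL_p(R);\ g^Tg=I,\ g\equiv I\ (\mathrm{mod}\ t)\}.$$
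This is a finite $p$-group. Let $F_1$ be the group of diagonal matrices of determinant $1$ with diagonal entries $\pm1$. Let $H_1=\langle h\rangle$, where $h$ is the permutation matrix of the cycle $(1\,2\dots p)$. A diagonal matrix commuting with $h$ is scalar, and $-I\notin F_1$. Hence $F_1H_1$ is a Frobenius group of order $2^{p-1}p$. It does not depend on $l$, and it acts on $P$ by conjugation.

\begin{lemma}\label{orth} The following statements hold.
\begin{enumerate}
\item $C_P(F_1)=1$.
\item $C_P(H_1)$ is elementary abelian.
\item The exponent of $P$ exceeds $p^l$, and $F_1$ acts faithfully on $P$.
\end{enumerate}
\end{lemma}
\begin{proof} Observe that if $c\in1+tR$ and $c^2=1$, then $c=1$, because $c+1$ is a unit.

(1) Let $g\in C_P(F_1)$ and $i\neq j$. As $p\geq3$, some element of $F_1$ has opposite signs in positions $i$ and $j$. Hence $g_{ij}=-g_{ij}$, and $g$ is diagonal. The equation $g^Tg=I$ now gives $g_{ii}^2=1$, so $g=I$.

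(2) A matrix commuting with $h$ has the form $g=\sum_{i<p}c_ih^i$ with $c_i\in R$. In particular, $C_P(H_1)$ is abelian. Both $g$ and $g^T$ multiply the vector $(1,\dots,1)$ by $c=\sum c_i$. If $g\in P$, then $c\in1+tR$ and $c^2=1$, so $c=1$. Since $R[h]$ is a commutative ring of characteristic $p$, we obtain
$$g^p=\sum_ic_i^ph^{ip}=c^pI=I.$$

(3) For $i\neq j$ let $J=E_{ij}-E_{ji}$, where the $E_{ij}$ are the matrix units, and put $g=(I+tJ)(I-tJ)^{-1}$. Then $g^T=g^{-1}$, so $g\in P$. As $J^3=-J$, we have $J^{p^l}=\pm J$. Therefore
$$g^{p^l}=(I\pm t^{p^l}J)(I\mp t^{p^l}J)^{-1}\neq I.$$
An element of $F_1$ with opposite signs in positions $i$ and $j$ inverts $g$. Every nontrivial element of $F_1$ has such a pair of positions, so the action is faithful.
\end{proof}

The lemma already answers the problem. In the language of Section 3, the element $g$ in (3) gives a homogeneous eigenvector for $F_1$ whose weight has order $2$ and whose nilpotency index grows with $l$.

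\begin{proof}[Proof of Theorem \ref{neg}.] Identify $H_1$ with a subgroup of order $p$ in $H$. Being a Frobenius complement, $H$ acts on some nontrivial elementary abelian group of coprime order with all nontrivial elements fixed-point-free. Lift this representation to a number field and restrict scalars to $\mathbb Q$. We obtain a nonzero $\mathbb ZH$-lattice $\Lambda$ on which no nontrivial element of $H$ has eigenvalue $1$.

Put $F=\Lambda/2\Lambda$. If $1\neq y\in H$ has order $n$, then $1+y+\dots+y^{n-1}$ annihilates $\Lambda$. Since $n$ is odd, $y$ has no nonzero fixed points in $F$. Thus $FH$ is a Frobenius group.

As an $H_1$-module, $\Lambda$ is torsion-free over the Dedekind domain $\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. Hence $F$ is a nonzero free module over $\mathbb Z[\zeta]/(2)$. The $H_1$-module $F_1$ is isomorphic to $\mathbb Z[\zeta]/(2)$, so there is an $H_1$-epimorphism $\pi:F\to F_1$. After factoring out the largest $H$-invariant subgroup of $\ker\pi$, we may assume that this subgroup is trivial. The group $FH$ is now fixed independently of $l$, and $FH_1$ acts on $P$ through $F_1H_1$.

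Let $G$ be the group of all functions $\alpha:FH\to P$ such that
$$\alpha(ab)=\alpha(a)^b\qquad\text{for all } a\in FH,\ b\in FH_1,$$
under pointwise multiplication. The rule $\alpha^c(a)=\alpha(ca)$ defines an action of $FH$ on $G$. The group $G$ is a direct product of $|H:H_1|$ copies of $P$, so its exponent exceeds $p^l$.

For $f\in F$ we have $\alpha^f(a)=\alpha(a)^{\pi(f^a)}$. In view of Lemma \ref{orth}, it follows that $C_G(F)=1$ and that $F$ acts faithfully. Every nontrivial normal subgroup of $FH$ meets $F$ nontrivially, so $FH$ acts faithfully too. Finally, a function $\alpha\in C_G(H)$ is constant on $H$. It is therefore determined by $\alpha(1)$, which lies in $C_P(H_1)$. Hence $C_G(H)$ embeds in $C_P(H_1)$ and is elementary abelian.
\end{proof}

Kernels of odd order and complements of even order also occur.
\bigskip

{\bf Example.} Let $\mathbb F_4=\mathbb F_2(\varepsilon)$, where $\varepsilon$ has order $3$, and let $R=\mathbb F_4[t]/(t^{2^l+1})$. Let $G$ consist of the matrices in $SL_3(R)$ congruent to $I$ modulo $t$. It contains $\mathrm{diag}(1+t,(1+t)^{-1},1)$, whose order exceeds $2^l$.

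Let $E$ be the group of order $27$ generated by $\mathrm{diag}(1,\varepsilon,\varepsilon^2)$ and the permutation matrix of a $3$-cycle. It is normalized by the matrix $h=(\varepsilon^{ij})_{0\leq i,j\leq2}$. The square of $h$ is the permutation matrix of $i\mapsto-i\pmod 3$, which inverts both generators of $E$. So the image of $E\langle h\rangle$ in $PGL_3(\mathbb F_4)$ is a Frobenius group $FH$ with $|F|=9$ and $|H|=4$, and it acts on $G$ by conjugation.

The group $1+tR$ has no elements of order $3$. Since only scalar matrices commute with $E$, this gives $C_G(F)=1$. The matrix $N=h-I$ is nilpotent and $N^2\neq0$, so every element of $C_G(H)$ has the form $c_0I+c_1N+c_2N^2$. Its determinant is $c_0^3$, whence $c_0=1$. Thus $C_G(H)$ is abelian of exponent dividing $4$.

\section{Proof of Theorem \ref{pos}}

Call a prime $r$ \emph{large} if $r>(2e^e)^{|H|}$. In the next lemma $G$ is a finite $p$-group, $e=p^a>1$, and $FH$ acts on $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent dividing $e$. We use the notation of Section 3 for an abelian $p'$-subgroup $A$ of $F$ that is normal in $FH$.

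\begin{lemma}\label{large} Let $x$ be a homogeneous eigenvector whose weight $\chi$ has order divisible by a large prime.
\begin{enumerate}
\item If $e=p$, then $x^p=0$.
\item Let $N\leq M$ be restricted subalgebras of $L$ with $[M,M]\leq N$. If $x\in\overline M$, then $x^e\in\overline N$.
\end{enumerate}
\end{lemma}
\begin{proof} The group $H$ acts on $\widehat A$ by the rule $(\chi h)(b)=\chi(hbh^{-1})$. Since $[A,h]=A$ for $1\neq h\in H$, such an element $h$ fixes no nonzero weight.

Suppose that $x\in\overline L_i$. The map $\lambda\mapsto\lambda^p$ on $k$ induces a semilinear automorphism of $\overline U$ whose set of fixed points is $U$. Let $x=x_0,x_1,\dots,x_{d-1}$ be the successive images of $x$ under it. Then $x_j^h$ has weight $p^j\chi h$. For every $\lambda\in k$ the element
$$u(\lambda)=\sum_{j<d}\lambda^{p^j}x_j$$
belongs to $L_i$, and so $\sum_{h\in H}u(\lambda)^h\in C_{L_i}(H)$. By Lemma \ref{facts}(2), this sum is the image of an element of $C_{D_i}(H)$. Consequently,
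$$\Big(\sum_{h\in H}\sum_{j<d}\lambda^{p^j}x_j^h\Big)^e=0.$$
Multiply this equation by $\lambda^{-e}$ and sum over $\lambda\in k^*$. We get
\begin{equation}\label{eq1}
\sum_{(j_1,\dots,j_e)\in\mathcal J}\ \sum_{h_1,\dots,h_e\in H}x_{j_1}^{h_1}\cdots x_{j_e}^{h_e}=0,
\end{equation}
where $\mathcal J$ is the set of sequences satisfying $\sum_sp^{j_s}\equiv e\pmod{p^d-1}$.

We determine the terms of \eqref{eq1} that have weight $e\chi$. Note that $(p^d-1)\chi=0$, so every term with $h_1=\dots=h_e=1$ has this weight. Conversely, suppose that $(j_1,\dots,j_e)\in\mathcal J$ and $\sum_sp^{j_s}\chi h_s=e\chi$. Multiplying by $p^{e-a}$ and using Lemma \ref{carry}, we obtain
$$\sum_sm_s\chi h_s=p^e\chi,$$
where the $m_s$ are positive integers with sum $p^e\leq e^e$. By Lemma \ref{convex}, all the $h_s$ are trivial.

The space $\overline U$ is the direct sum of its weight spaces, so \eqref{eq1} implies that
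\begin{equation}\label{eq2}
\sum_{(j_1,\dots,j_e)\in\mathcal J}x_{j_1}\cdots x_{j_e}=0.
\end{equation}
If $e=p$, then $\mathcal J$ consists of the zero sequence by Lemma \ref{carry}, and (1) follows.

To prove (2), rewrite \eqref{eq2} as $\sum_{\lambda\in k^*}\lambda^{-e}u(\lambda)^e=0$. All the $x_j$ lie in $\overline M$. The restricted algebra $\overline M/\overline N$ is abelian, so its $p$th power map is additive. Hence
$$u(\lambda)^e\equiv\sum_{j<d}\lambda^{ep^j}x_j^e\pmod{\overline N}.$$
The sum $\sum_{\lambda\in k^*}\lambda^{e(p^j-1)}$ equals $-1$ for $j=0$ and $0$ for $0<j<d$. It follows that $x^e\in\overline N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}.] We argue by induction on $|F|$; actions are not required to be faithful. By parts (1) and (3) of Lemma \ref{facts}, every prime divisor of $|G|$ divides $e$, and it is enough to bound the exponents of the $FH$-invariant Sylow subgroups. So let $G$ be a nontrivial $p$-group. The hypotheses survive when $e$ is replaced by its $p$-part, and we assume that $e$ is a power of $p$. Thus either $F$ is abelian or $e=p$.

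The kernel $F$ is nilpotent. Its Hall $p'$-subgroup has trivial centralizer in $G$, for otherwise the Sylow $p$-subgroup of $F$ would fix a nontrivial element of that centralizer. We may therefore assume that $F$ is a $p'$-group. Since we only need to bound the order of each element $g$, we may also replace $G$ by the subgroup generated by the $FH$-orbit of $g$. Then $G$ has at most $|FH|$ generators.

In what follows ``bounded'' means $(e,|FH|)$-bounded. We shall choose a subgroup $A$ for which the hypotheses of Proposition \ref{engine} hold with bounded parameters.

Suppose first that $F$ is abelian, and take $A=F$. Then $C_G(A)=1$ and $C_L(A)=0$. Let $x$ be a homogeneous eigenvector of weight $\chi$, and let $B=\ker\chi$. The group $F/B$ is cyclic.

If the order of $\chi$ has no large prime divisors, then $B$ contains the Sylow subgroups of $F$ for all large primes. By the hypothesis on the other primes, $B$ is normal in $FH$. Either $B=F$, or $FH/B$ is a Frobenius group with cyclic kernel to whose action on $C_G(B)$ Theorem \ref{kms} applies. In both cases $C_G(B)$ has bounded exponent. Lemma \ref{small} shows that $x$ is nilpotent of bounded index.

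If the order of $\chi$ has a large prime divisor, consider $M=C_L(B)$. A generator of $F/B$ induces a fixed-point-free automorphism of $M$. By Kreknin's theorem \cite{kr}, the algebra $M$ is soluble of $|F|$-bounded derived length $\delta$. Let $M_s$ be the restricted subalgebra generated by the $s$th derived subalgebra $M^{(s)}$. Then
$$M_0=M,\qquad M_\delta=0,\qquad [M_s,M_s]=M^{(s+1)}\leq M_{s+1}.$$
Each power $x^{e^s}$ is a homogeneous eigenvector of weight $e^s\chi$, and this weight has the same order as $\chi$. Since $x\in\overline M_0$, repeated use of Lemma \ref{large}(2) gives $x^{e^s}\in\overline M_s$. Hence $x^{e^\delta}=0$.

Suppose now that $F$ is nonabelian, so that $e=p$. For some large prime $r$ the Sylow $r$-subgroup of $F$ is nonabelian; let $A$ be its center. The Frobenius group $FH/A$ acts on $C_G(A)$, and this action satisfies the hypotheses of the theorem. By induction $C_G(A)$ has bounded exponent. Lemma \ref{small} shows that the homogeneous eigenvectors of weight zero are nilpotent of bounded index. Every nonzero weight has order divisible by $r$, so the remaining homogeneous eigenvectors satisfy $x^p=0$ by Lemma \ref{large}(1).

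In either case Proposition \ref{engine} provides a powerful characteristic subgroup $Q$ of bounded index in $G$. By Lemma \ref{facts}(3), the group $Q$ is generated by the subgroups $C_Q(H)^f$, and thus by elements of order dividing $e$. Hence the exponent of $Q$ divides $e$, and the exponent of $G$ divides $e|G:Q|$.
\end{proof}

\end{document}
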